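\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}

\def\CC{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\proj{\mathbb{P}}
\def\sys{\mathcal{L}}
\def\tto{\longrightarrow}

\begin{document}

\title{Linear systems in $\mathbb P^2$ with nine base points\\of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
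We prove the Hirschowitz--Harbourne Conjecture for every linear system of
plane curves in which at most nine multiplicities exceed $5$. The degree, the
number of points and the nine largest multiplicities are arbitrary. The proof
carries the reduction method of Dumnicki and Jarnicki over to the normal
bundle of a cubic curve.
\end{abstract}

\maketitle

\section{Introduction}

We work over a field of characteristic zero. The dimensions considered below
do not depend on this field, so we take it to be $\CC$. We write
$t_+=\max\{t,0\}$, denote by $|\lambda|$ the sum of a sequence $\lambda$, and
use $a^{\times n}$ for $a$ repeated $n$ times.

\begin{definition}
Let $L=\sys_d(m_1,\dots,m_r)$ be the system of plane curves of degree $d$ with
multiplicities at least $m_1,\dots,m_r$ at $r$ general points. Put
$$\chi(L):=\binom{d+2}{2}-\sum_{i=1}^r\binom{m_i+1}{2},\qquad
\edim L:=\chi(L)_+-1.$$
One always has $\dim L\geq\edim L$. The system is \textit{special} if this
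inequality is strict, and \textit{non-special} if it is not.
\end{definition}

We identify $L$ with the class $dH-\sum m_iE_i$ on the blowing-up of the
points. Points of multiplicity $0$ are added whenever it is convenient.

\begin{definition}
The system $L$ is \textit{standard} if $m_1\geq\dots\geq m_r\geq0$ and
$d\geq m_1+m_2+m_3$.
\end{definition}

\section{The Hirschowitz--Harbourne Conjecture}

A \textit{$-1$-curve} is a smooth rational curve of self-intersection $-1$ on
the blown-up plane. The following prediction goes back to \cite{Har,Hir}.

\begin{conjecture}[Hirschowitz--Harbourne]\label{conj}
A system $L$ is special exactly when it is non-empty and $L.\Gamma\leq-2$ for
some $-1$-curve $\Gamma$.
\end{conjecture}

A standard system meets every $-1$-curve non-negatively, so it is expected to
be non-special. We will use two known cases.

\begin{theorem}\label{known}
A standard system is non-special if $r\leq9$ \textup{(\cite{Nag,Har})}, or if
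$m_1\leq11$ \textup{(Dumnicki and Jarnicki \cite{DJ})}.
\end{theorem}

The bound $11$ superseded the bounds $4$ of \cite{Mig} and $7$ of \cite{Yang}.
All three apply to every multiplicity of the system. When some multiplicities
are unbounded, much less is known. The Conjecture holds if one multiplicity is
arbitrary and the others are all equal and at most $10$ (see \cite{Dum}; the
value $5$ was treated in \cite{LU}). It also holds if nine multiplicities are
arbitrary and the remaining points are double (Laface \cite{Laf}).

Our main result removes the bound from nine of the multiplicities.

\begin{theorem}\label{main}
Every standard system with $m_{10}\leq5$ is non-special.
\end{theorem}

Thus Conjecture \ref{conj} holds whenever at most nine multiplicities exceed
$5$ (Corollary \ref{cor}). This falls short of the full Conjecture, and our
bound on the remaining multiplicities is $5$ rather than $11$. Remark
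\ref{limit} shows one obstacle to going further.

The proof uses Theorem \ref{known}, but no new computer calculation. We pass
to the normal bundle of the cubic through the nine largest points and remove
small points by reductions of the kind used in \cite{DJ}. When at most seven
rows are left, we let the remaining points collide. Whatever their number, a
sorting procedure leads to one of $33$ cases, which can be checked by hand.

Degenerations to elliptic ruled surfaces were applied to this problem by
Petrakiev \cite{Pet}. The passage from theta functions to sheared sets of
monomials (Proposition \ref{window}) is taken from OpenAI's proof of Nagata's
conjecture \cite{OAI}, in the form explained by Tevelev \cite{Tev}. Collisions
along a curve were studied by Hirschowitz and \'Evain (see also \cite{Tev}).
Lemma \ref{gale} is an argument of Gale--Ryser type.

\section{Reduction method over an elliptic curve}

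Let $C$ be an elliptic curve with line bundles $B$ and $\eta$, where
$\deg\eta=0$. Let $S$ be the total space of $\eta^{-1}$, with fibre coordinate
$y$.

\begin{definition}
A \textit{graded space} is a sum $V=\bigoplus_{j=0}^{N-1}V_jy^j$, where the
\textit{row} $V_j$ is a finite-dimensional space of rational sections of
$B\eta^j$. Its \textit{length} is $\lambda_j=\dim V_j$. The sequence $\lambda$,
without trailing zeros, is the \textit{diagram} of $V$. A row is
\textit{complete} if it equals $H^0(B\eta^j(-\Delta))$ for a divisor $\Delta$
with $\deg B\eta^j(-\Delta)>0$.

Elements of $V$ are rational sections of the pull-back of $B$ to $S$. Those
with multiplicities at least $k_1,\dots,k_s$ at general points form a subspace
$V(k_1,\dots,k_s)$. We use the same notation on any other surface.
\end{definition}

Fix $p\in C$. For $A,\eta\in\Pic^0C$ and positive integers $\lambda_j$ put
$$V_\lambda:=\bigoplus_jH^0\big(A\eta^j(\lambda_jp)\big)y^j.$$
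The curve $C$ is always very general, and so is the pair $(A,\eta)$ unless we
say otherwise.

\begin{lemma}\label{gr}
Let $C$ lie on a smooth surface, with $C^2=0$. Let $K$ be a finite-dimensional
space of rational sections of a line bundle $M$, with no pole along $C$. Let
$\gr K$ be the graded space of their leading terms along $C$, where $B=M|_C$
and $\eta=\OO_C(-C)$. Then
$$\dim K(k_1,\dots,k_s)\leq\dim(\gr K)(k_1,\dots,k_s).$$
\end{lemma}

\begin{proof}
Take a basis of $K$ adapted to the order of vanishing along $C$, and
coordinates with $C=\{y=0\}$ near $s$ general points of $C$. If a basis element
$F$ has order $j$, then $t^{-j}F(x,ty)$ tends to its leading term as $t\to0$.
Now apply semicontinuity of rank.
\end{proof}

\begin{lemma}\label{count}
Let $F=\sum F_j(x)y^j\neq0$ have multiplicity at least $k$ at $(x_0,1)$, and
let $\nu$ be the least order of the $F_j$ at $x_0$. Then more than $(k-\nu)_+$
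of the $F_j$ have order exactly $\nu$. In particular $V(k)=0$ if the non-zero
rows of $V$ can be ordered so that their lengths are at most $k,k-1,\dots,1$.
\end{lemma}

\begin{proof}
The coefficient of $(x-x_0)^\nu$ is a non-zero polynomial in $y$ vanishing to
order $(k-\nu)_+$ at $y=1$. By the Vandermonde determinant it has more than
$(k-\nu)_+$ terms. For the last claim, a non-zero element of $V_j$ has order
less than $\lambda_j$ at a general point $x_0$.
\end{proof}

\begin{definition}
A diagram is \textit{$a$-regular} if it consists of some entries equal to $a$,
followed by a strictly decreasing sequence of smaller entries. Let $\lambda$ be
$a$-regular with at least $k$ entries, where $1\leq k\leq a$. Going down from
the last index, put $v_j=\lambda_j$ as long as $\lambda_j<k$. Then assign the
unused elements of $\{1,\dots,k\}$ in decreasing order, and after that put
$v_j=0$. The diagram $\lambda-v$ is the \textit{$k$-reduction} of $\lambda$,
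and we write $\lambda\stackrel k\tto\lambda-v$.
\end{definition}

On the rows with $\lambda_j\geq k$, the non-zero $v_j$ increase strictly with
$j$. Hence $\lambda-v$ is again $a$-regular. Also $|v|=\binom{k+1}2$. The next
statement adapts the reduction theorem of \cite{DJ}.

\begin{theorem}\label{red}
Let $V$ have a diagram $\lambda$ as above and let $x_0\in C$ be general. Let
$V'_j\subset V_j$ consist of the sections vanishing to order at least $v_j$ at
$x_0$. Then $V'$ has diagram $\lambda-v$, complete rows stay complete or
disappear, and
$$\dim V(k,k_1,\dots,k_s)\leq\dim V'(k_1,\dots,k_s).$$
\end{theorem}

\begin{proof}
By Lemma \ref{gr}, applied to the zero section of $S$, it suffices to show that
$\gr V(k)\subset V'$. Let $F\in V(k)$ have lowest term $F_ly^l$, and let $\nu$
be as in Lemma \ref{count}. If $\nu<v_l$, then every $j\geq l$ with
$\lambda_j>\nu$ has $v_j>\nu$. There are at most $k-\nu$ such $j$, contrary to
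Lemma \ref{count}. So $F_l\in V_l'$.
\end{proof}

We also need a test for rows which are shorter than the multiplicity.

\begin{proposition}\label{window}
Let $s_j=\lfloor c+\theta j\rfloor$ with $c,\theta$ real, and let
$$D\subset\{(i,j)\mid s_j\leq i<s_j+\lambda_j\}.$$
Suppose that the non-empty columns $i=\mathrm{const}$ of $D$ can be ordered so
that their sizes are at most $k,k-1,\dots,1$. Then $V(k)=0$ for some graded
subspace $V\subset V_\lambda$ with $\dim V_j=\#\{i\mid(i,j)\in D\}$.
\end{proposition}

\begin{proof}
The assertion is open in $(C,A,\eta)$, so one example is enough. Take
$C=\CC^*/Q^{\Z}$ with $Q>0$ small. For $n\geq1$ and real $\beta\notin\Z$, let
$R(n,\beta)$ be the space of holomorphic $g=\sum g_ix^i$ with
$g(Qx)=Q^\beta(-x)^{-n}g(x)$, that is, $g_{i+n}=(-1)^nQ^{i-\beta}g_i$. This
space has a basis converging, locally uniformly as $Q\to0$, to the monomials
$x^i$ with $\beta<i<\beta+n$.

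Increase $c$ slightly and choose $\varepsilon>0$ so small that
$\beta_j:=c+\theta j-\varepsilon\lambda_j$ lies in $(s_j,s_j+1)$. Let $p$ be
the zero of the generator $\vartheta$ of $R(1,-\varepsilon)$ which tends to
$1$. Let $A$ and $\eta$ have multipliers $Q^c$ and $Q^\theta$. The rows of
$V_\lambda$ are then $\vartheta^{-\lambda_j}R(\lambda_j,\beta_j)$. So a
suitable subspace $V$ tends to the span of the $x^{i+1}y^j$ with $(i,j)\in D$.

A polynomial in $y$ with $n$ terms has order less than $n$ at $y=1$. Hence
Lemma \ref{count}, with $x$ and $y$ interchanged, shows that no non-zero
element of this span has multiplicity $k$ at $(1,1)$. The same then holds for
$V$ when $Q$ is small.
\end{proof}

\begin{lemma}\label{flat}
\begin{enumerate}
\item $V_{(a^{\times t})}(k)=0$ for $(a,k,t)=(2,3,3)$, $(2,4,5)$, $(3,5,5)$,
$(4,5,3)$.
\item Let $(a,k,t)=(3,4,3)$ or $(2,5,7)$. For every
$u\in H^0(A\eta^t(ap))$, the space $V=V_{(a^{\times t})}+\CC uy^t$ satisfies
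$V(k)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $(c,\theta)=(0,0.5)$ the columns have sizes $(2,3,1)$, $(2,4,3,1)$,
$(2,4,5,3,1)$ and $(2,3,3,3,1)$ respectively.

(2) Take $\lambda=(a^{\times(t+1)})$, and $(c,\theta)=(0,0.5)$ or $(0.6,0.4)$
respectively. In the last row keep only the point $(1,3)$, respectively
$(4,7)$. The columns have sizes $(2,4,3,1)$ and $(1,4,5,3,2)$, so the claim
holds for some $u\neq0$.

The interpolation determinant is linear in $u$. Thus the $u$ for which it
vanishes at all points of $S$ form a proper subspace. Translations by
$a$-torsion points of $C$ lift to $S$ and act on $V_\lambda$, preserving the
rows. Our subspace is therefore invariant under the theta group of
$A\eta^t(ap)$. This group acts irreducibly on the sections
\cite[Chapter 6]{BL}, so the subspace is zero.
\end{proof}

\section{Colliding the base points}

Choose a coordinate $x$ at $p$ and trivialize $A$ and $\eta$ near $p$. For
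$\delta=(\delta_0,\dots,\delta_{N-1})\in\Z^N$ put
$$\Lambda_\delta:=\bigoplus_{j<N}x^{\delta_j}\CC[[x]]\,y^j,\qquad
\rho:=(N-1,N-2,\dots,0).$$

\begin{definition}
For $f\in\CC[[x]]$, let $W_{\delta,f}$ be the sheaf of polynomials
$F=\sum_{j<N}F_jy^j$ such that $F_j$ is a section of $A\eta^j$ regular away
from $p$, and $F(x,y+f)\in\Lambda_\delta$. We say that $\delta$ is
\textit{good} for $(A,\eta)$ if $H^0(W_{\delta,f})=0$ for some $f$.
\end{definition}

The degree in $y$ filters the vector bundle $W_{\delta,f}$, with quotients
$A\eta^j(-\delta_jp)$. Only a finite jet of $f$ matters, and if $\delta$ is
good then a general $f$ will do. In the next two lemmas $(A,\eta)$ is
arbitrary.

\begin{lemma}\label{collide}
Let $\lambda_0\geq\dots\geq\lambda_{N-1}>0$ and $\mu_j=\sum_i(k_i-j)_+$. If
$\delta=(\mu_j-\lambda_j)_{j<N}$ is good, then $V_\lambda(k_1,\dots,k_s)=0$.
\end{lemma}

\begin{proof}
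Take a polynomial $f$ with $H^0(W_{\delta,f})=0$ and put the points at
$(x_i,f(x_i))$. Suppose that $F\in V_\lambda$ has the required multiplicities.
Then the $j$-th coefficient of $F(x,y+f)$ has a pole of order at most
$\lambda_j$ at $0$, and a zero of order at least $k_i-j$ at $x_i$. If non-zero
such $F$ existed for all distinct $x_i\neq0$ near $0$, a limit as $x_i\to0$
would be a non-zero section of $W_{\delta,f}$.
\end{proof}

For $k\geq1$, the \textit{$k$-sorting} of $\delta$ is the sequence $\delta'$
such that $k\rho-\delta'$ is the non-increasing rearrangement of
$k\rho-\delta$.

\begin{lemma}\label{sort}
If the $k$-sorting $\delta'$ of $\delta$ is good, then $\delta$ is good.
\end{lemma}

\begin{proof}
Let $H^0(W_{\delta',f})=0$, and suppose that $W_{\delta,f+tx^k}$ has a non-zero
section $F_t$ for each $t$. All the $F_t$ lie in one finite-dimensional space.
Let $F\neq0$ be a limit of their multiples as $t\to\infty$.

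Substitute $y=x^kz$ and write $F_t(x,y+f)=\sum_nx^ng_{n,t}(z)$. Then
$g_{n,t}(z+t)$ lies in the span $U_n$ of the $z^j$ with $\delta_j+kj\leq n$. As
$t\to\infty$, the translates of $U_n$ converge to a translation-invariant
space. This must be the space of polynomials of degree less than $\dim U_n$.
Hence $F(x,y+f)\in\Lambda_{\delta'}$, a contradiction.
\end{proof}

We call $\delta$ \textit{admissible} if $|\delta|=0$ and all partial sums
$\delta_0+\dots+\delta_h$ are non-negative. We call it \textit{sorted} if
$\rho-\delta$ is non-increasing.

\begin{lemma}\label{gale}
A sequence of sortings transforms any admissible $\delta$ into an admissible
sorted one.
\end{lemma}

\begin{proof}
For large $k$ the sequence $\kappa=k\rho-\delta$ is non-increasing. By
descending induction it suffices to prove that, if $\kappa$ is non-increasing
and $k\geq2$, then the $(k-1)$-sorting of $\delta$ is admissible. Let $\Pi$ be
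the convex hull of the permutations of $\rho$. We must show that
$\kappa-\rho\in(k-1)\Pi$.

Consider the polytope of real non-increasing $\kappa$ such that $k\rho-\kappa$
is admissible. It lies in an affine space of dimension $N-1$. There it is
defined by two inequalities for each $h<N-1$, namely $\kappa_h\geq\kappa_{h+1}$
and $\delta_0+\dots+\delta_h\geq0$. Equality in the second gives
$\kappa_h\geq k\rho_h>k\rho_{h+1}\geq\kappa_{h+1}$. So at a vertex exactly one
inequality of each pair is an equality. This means that $\kappa=k\bar\rho$,
where $\bar\rho$ is obtained by averaging $\rho$ over consecutive blocks. Then
$$\kappa-\rho=(k-2)\bar\rho+(2\bar\rho-\rho).$$
Here $\bar\rho\in\Pi$, and $2\bar\rho-\rho$ is $\rho$ with each block reversed.
The claim follows by convexity.
\end{proof}

\begin{lemma}\label{wronski}
If $\delta_0\geq\dots\geq\delta_{N-1}\geq-1$ and $|\delta|=0$, then $\delta$ is
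good. Moreover $V_{(1^{\times N})}(k)=0$ for $N=\binom{k+1}2$.
\end{lemma}

\begin{proof}
Let $\vartheta(x)=\sum_n(-1)^nQ^{n(n-1)/2}e^{2\pi inx}$ be the theta function
of $C$ vanishing at $p=0$, and take $f=1$. A section of $W_{\delta,1}$ has the
form $\sum_jc_j\vartheta(x+w+jz)y^j/\vartheta(x)$, where $w$ and $z$ correspond
to $A$ and $\eta$. Since $\delta$ is non-increasing, for $z\neq0$ the
conditions on it can be written as
$$\sum_jc_j(w+jz)^l\vartheta^{(i)}(w+jz)=0\qquad(0\leq l<N,\
0\leq i\leq\delta_l).$$
As $z\to0$, the determinant of this square system, divided by $z^{N(N-1)/2}$,
tends to a non-zero multiple of the Wronskian of the functions
$w^l\vartheta^{(i)}(w)$.

These functions are linearly independent. Indeed, periodicity separates the
powers of $w$, and the derivatives of $\vartheta$ are independent because
$\vartheta$ has infinitely many non-zero Fourier coefficients. So the
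determinant is not identically zero. The last claim is the case
$\delta_l=(k-l)_+-1$.
\end{proof}

In our application the pair $(A,\eta)$ is sometimes confined to a curve. The
following theorem allows for this.

\begin{theorem}\label{seven}
Let $N\leq7$, and let all partial sums of $\delta\in\Z^N$, including
$|\delta|$, be non-negative. Then $\delta$ is good for general $(A,\eta)$. It
is also good at a general point of the curve
$P=\{(\zeta^u,\zeta^{-v})\mid\zeta\in\Pic^0C\}$, provided that $u,v$ are
coprime and
$$(u-2v)^2>\sum_{j<N}(j-2)^2.$$
\end{theorem}

\begin{proof}
Lowering $\delta_{N-1}$, we may assume that $\delta$ is admissible. By Lemmas
\ref{sort} and \ref{gale} we may assume that it is also sorted.

\textit{Step 1: general $(A,\eta)$.} Suppose that
$\delta_0+\dots+\delta_{h-1}=0$ for some $0<h<N$, and let $F$ be a section of
$W_{\delta,f}$ with $f$ general. Induction on $N$, applied to
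$(\delta_h,\dots,\delta_{N-1})$, gives $\partial_y^hF=0$. Applied to
$(\delta_0,\dots,\delta_{h-1})$, it then gives $F=0$. The case $N=1$ is clear.
So we may assume that $N>1$ and that all proper partial sums are positive.

Put $\sigma=\rho-\delta$. This is a partition of $\binom N2$ into $N$ positive
parts, whose proper partial sums are smaller than those of $\rho$. For
$N=2,\dots,7$ there are $0,1,1,3,7,21$ such partitions. All of them appear in
the table below, written as strings of digits.
$$
\begin{array}{c|c|l}
(c,\theta)&s_0\dots s_6&\qquad\sigma\\ \hline
(0,\,0.5)&0011223&111,\ 22222,\ 3333333\\
(0.5,\,0.6)&0112234&4333332\\
(0,\,0.7)&0012234&333222,\ 333321,\ 432222,\ 4433322,\ 4433331,\\
&&4443222,\ 5433222,\ 5442222,\ 5532222\\
(0.3,\,0.7)&0112334&2211,\ 32221,\ 5333322,\ 5333331\\
(0.6,\,0.7)&0122344&33211,\ 433221,\ 433311,\ 442221,\ 443211,\\
&&4443321,\ 4444221,\ 4444311\\
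(0.4,\,0.8)&0122345&5444211\\
(0.6,\,0.8)&0123345&5433321,\ 5443221,\ 5443311,\ 5533221,\\
&&5533311,\ 5542221,\ 5543211
\end{array}
$$
In each case the column sizes of $\{(i,j)\mid s_j\leq i<s_j+\sigma_j\}$ form a
permutation of $1,\dots,N-1$. Hence $V_\sigma(N-1)=0$ by Proposition
\ref{window}.

Let $q\in C$ be general and $0\neq\phi\in H^0(\eta^{-1}(q))$. Then $\phi$ has a
simple pole at $q$. Given a section $G$ of $W_{\delta,-\phi}$, put
$F(y)=G(y-\phi)$. Its coefficient $F_j$ is a section of
$$A\eta^j(\rho_jq-\delta_jp)=A'\eta'^j(\sigma_jp),\qquad
A'=A((N-1)(q-p)),\quad\eta'=\eta(p-q).$$
So $F$ belongs to the space $V_\sigma$ of the general pair $(A',\eta')$. In the
coordinates $x'=1/\phi$, $y'=x'y$ near $q$, it is represented by
$$x'^{N-1}F=\sum_jG_j\,x'^{N-1-j}(y'-1)^j.$$
This has multiplicity at least $N-1$ at $(0,1)$. Thus $F=0$, and $\delta$ is
good.

\textit{Step 2: the curve $P$.} Since $\delta$ is sorted, $\Lambda_\delta$ is
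invariant under $y\mapsto y+xg(x)$. So $W_{\delta,f}$ depends only on $f(0)$,
which we may scale to $1$. Using Poincar\'e bundles trivialized along $p$, we
obtain a family of bundles of degree $0$ on $C$, parametrized by $(\Pic^0C)^2$.

By Step 1, the members with a non-zero section form the support of a divisor
$\Theta$, given by the determinant of cohomology. The filtration by the degree
in $y$ shows that $\Theta$ is numerically equivalent to $\sum_{j<N}T_j$, where
$T_j=\{A\eta^j\cong\OO_C\}$. The curve $T_2$ is nef, and
$$\Theta.T_2=\sum_{j<N}(j-2)^2<(u-2v)^2=P.T_2.$$
Hence $P$ is not a component of $\Theta$.
\end{proof}

\section{Standard systems with nine large multiplicities}

Let $X$ be the blowing-up of nine very general points, and let $C\in|-K_X|$ be
the cubic through them. Let $L_0=\sys_d(m_1,\dots,m_9)$ be standard and put
$a:=L_0.C=3d-\sum_{i\leq9}m_i$. Standardness gives
\begin{equation}\label{level}
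a\geq2(m_1-m_3)+(m_3-m_9).
\end{equation}
If $a=0$, then $L_0$ is a multiple of $C$. Assume that $a>0$, and define
\begin{gather*}
F_i=H-E_i,\quad\ell=H-E_1-E_2,\quad n=L_0.\ell\geq m_3,\quad
J=\Big\lfloor\min\Big\{\frac d3,\frac{d-m_1}2\Big\}\Big\rfloor\geq m_3,\\
Z_j=\sum_{i\leq9}(j-m_i)_+E_i+(j-n)_+\ell,\qquad M_j=L_0-jC-Z_j.
\end{gather*}

\begin{proposition}\label{rows}
The non-zero rows of $V=\gr H^0(L_0)$ are $V_0,\dots,V_J$. Each
$V_j=H^0(M_j|_C)$ is complete of length $a-Z_j.C$, unless $j=J$ and $M_J=eF_1$
with $e\geq0$. In that case $V_J$ has length $e+1$. The diagram of $V$ is
$a$-regular, except possibly when $L_0=JC+aE_9$. It is then the
\textit{exceptional} diagram $(a^{\times m_9},a,a-1,\dots,1,1)$.
\end{proposition}

\begin{proof}
For $j>J$ the class $L_0-jC$ is negative on $H$ or $F_1$, so it is not
effective. Let $j\leq J$. As $2j\leq m_2+n$, the components of $Z_j$ are
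disjoint $-1$-curves, and $Z_j$ is a fixed part of $L_0-jC$. If $j\leq n$, then
$M_j=\sys_{d-3j}((m_1-j)_+,\dots,(m_9-j)_+)$. If $j>n$, then
$M_j=(m_1+n-2j)F_1+(m_2+n-2j)F_2$. In both cases $M_j$ is standard, hence nef
and effective.

If $M_j^2>0$, then $H^1(M_j-C)=0$ by Kawamata--Viehweg vanishing, so
$V_j=H^0(M_j|_C)$. For any standard class on $X$ we have
$$\textstyle\sum m_i^2\leq m_1^2+m_2^2+7m_3^2\leq(m_1+m_2+m_3)^2\leq d^2.$$
So a standard class of square zero is a multiple of $C$ or of $F_1$. As $a>0$,
the equality $M_j^2=0$ forces $M_j=eF_1$. Then $M_j-C$ is not effective, so
$j=J$ and $\dim V_J=e+1$.

The numbers $a-Z_j.C$ equal $a$ for $j\leq m_9$ and decrease strictly
afterwards. Also $e+1\leq eF_1.C$ for $e\geq1$. So regularity can fail only if
$M_J=0$ and $\lambda_{J-1}=1$. In that case $E_9$ is the only component of
$Z_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
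Let $L$ be a counterexample of minimal degree. After adding simple points we
may assume that $\chi(L)\leq0$ and that $L$ is non-empty. Put $m=m_{10}$.
General simple points impose independent conditions, so Theorem \ref{known}
gives
$$2\leq m\leq5,\qquad m_1\geq12,\qquad h^0(L_0)=\chi(L_0).$$
Also $a>0$, since otherwise $h^0(L_0)=1$ and $L$ is empty. By Lemma \ref{gr},
it is a contradiction to show that $V(m_{10},\dots,m_r)=0$.

\medskip
\textit{Step 1: reductions.} We use the multiplicities $m_r,m_{r-1},\dots$, in
this non-decreasing order, to reduce $V$ by Theorem \ref{red}. Only
multiplicities $k\leq a$ are used in this way.

If the diagram is exceptional and $a\geq2$, the first reduction needs a
separate argument. By Lemma \ref{count}, no non-zero element of $V(k)$ is
supported on the rows $J-k+1,\dots,J$. Nor is any supported on the rows
$J-k,\dots,J-1$, which have total length $\binom{k+1}2$. So $\gr V(k)$ has the
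same rows as $V$ below the index $J-k$, and ends with a row of length $1$ at the
index $J-k=m_1-k\geq7$. We replace $V$ by this $a$-regular space. Its last row
may be incomplete, but it disappears in the next reduction.

At each stage let $\lambda$ be the current diagram. Let $k_i$ be the unused
multiplicities and put $\mu_j=\sum_i(k_i-j)_+$. Since $\chi(L)\leq0$, we always
have $|\mu|\geq|\lambda|$. We aim at the condition
\begin{equation}\label{dom}
\mu_0+\dots+\mu_{h-1}\geq\lambda_0+\dots+\lambda_{h-1}\quad\text{for all }h.
\end{equation}
It holds for $h\geq m$. For $h<m$, the bound $k_i\leq m$ gives
\begin{equation}\label{weights}
\mu_0+\dots+\mu_{h-1}\geq w_h|\mu|,\qquad
w_h:=\frac{h(2m+1-h)}{m(m+1)}\geq\frac hm.
\end{equation}
In particular \eqref{dom} holds as long as the first $m$ rows have length $a$,
as they do at the start.

\medskip
\textit{Step 2: how to finish.} Put $N_0=7$ if $m\geq3$, and $N_0=6$ if $m=2$.
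Suppose that the current space has $N$ rows, all complete. Put
$\delta=(\mu_j-\lambda_j)_{j<N}$. We claim that either of the following gives a
contradiction:
\begin{enumerate}
\item[(a)] $N\leq N_0$ and \eqref{dom} holds;
\item[(b)] $N\leq m_9+1$ and $\delta$ is good for general $(A,\eta)$.
\end{enumerate}

The rows are $H^0((L_0-jC)|_C-\Delta_j)$. Here $\Delta_j$ is supported on
$Z_{N-1}\cap C$ and on the points used in the reductions. These spaces are
defined for any position of the latter points and any degree-preserving
homomorphism $\Pic X\to\Pic C$. Our data are general in this family, so we may
specialize them until every $\Delta_j$ is supported at $p$. We obtain
$V_\lambda$ with $A=L_0|_C(-ap)$ and $\eta=\OO_C(-C)$. By Lemma \ref{collide}
it remains to show that $\delta$ is good for this pair.

Let $\Sigma\subset\Pic X$ be spanned by the components of $Z_{N-1}$. The
specialized homomorphisms are parametrized by
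$\operatorname{Hom}(\Pic X/\Sigma,\Pic^0C)$. If $L_0$ and $C$ are independent
modulo $\Sigma$, then $(A,\eta)$ is general. This settles (b), where
$\Sigma=0$. It also settles (a) in the independent case, by Theorem
\ref{seven}.

Otherwise $L_0\equiv(u/v)C$ modulo $\Sigma$, with $u,v$ coprime and $v>0$, and
$(A,\eta)$ is a general point of the curve $P$. If $\ell$ is not a component of
$Z_{N-1}$, intersecting with $E_1$ gives $u/v=m_1\geq12$. If it is,
intersecting with $F_2$ gives $u/v=(d-m_2)/2\geq6+m/2$. So $(u-2v)^2\geq36>35$
if $m\geq3$, and $(u-2v)^2\geq25>19$ if $m=2$. Theorem \ref{seven} applies
again.

\medskip
\textit{Step 3: $a\geq m$ and $J<N_0$.} If all rows of $V$ are complete, (a)
applies at once. Otherwise $L_0=JC+eF_1+Z_J$. Intersecting with $E_1$ and with
$C$ gives
$$e\geq m_1+m-2J\geq12+m-2J\geq m,\qquad a\geq2e.$$
Reduce until row $J$, of length $e+1$, disappears. This takes multiplicities
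$k_1,\dots,k_s$ with $s\geq2$ and $\sum k_i\leq e+m$. Before each of these
reductions row $J-1$ has length at least $e\geq m$. So the $i$-th reduction
shortens a row $j<J$ by $(k_i-J+j)_+$, except that the last one may shorten it
by one more.

The sequence $\psi_j=a-2-\sum_i(k_i-J+j)_+$ is concave. Moreover
$\psi_m\geq0$: for $J=m$ use $e\geq12-m\geq m+2$, and for $J>m$ use $s\geq2$.
Hence $\psi_j/(m-j)$ is non-decreasing for $j<m$, and therefore
$$\sum_{j<h}\psi_j\leq w_h\sum_{j<m}\psi_j\qquad(1\leq h\leq m).$$
For $j<m$ the new lengths are $\psi_j+\xi_j$ with $\xi_j\in\{1,2\}$. The same
inequality holds for $\xi$, because $2h/(m+h)\leq w_h$. Now \eqref{weights}
gives \eqref{dom}, and (a) applies.

\medskip
\textit{Step 4: $a\geq m$ and $J\geq N_0$.} Reduce until at most $N_0$ rows
remain. They are all complete. If $m\leq4$, or if $m=5$ and row $4$ has not
been shortened, then the first $m$ rows have length $a$ and (a) applies.

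So let $m=5$, and suppose that row $4$ has been shortened. Denote the last
reduction by $\lambda\stackrel k\tto\lambda'=\lambda-v$. Once a reduction
shortens row $4$, so do all later ones. Since $\lambda$ has at least eight
entries, $k\geq4$ and $\lambda'_0=\lambda'_1=\lambda'_2=a$. Put
$\alpha=\lambda_3'$ and $\beta=\sum_{j\geq4}\lambda'_j$. As $\mu$ is
non-increasing, we need to check \eqref{dom} for $\lambda'$ only at $h=3,4$. By
\eqref{weights} it holds if
\begin{equation}\label{suff}
\alpha+\beta\geq3a/4\quad\text{and}\quad\beta\geq2a/7.
\end{equation}

Let $b$ be the number of earlier reductions which shortened row $4$. Each of
them left row $7$ non-zero, so it took strictly increasing amounts from the
rows $3,\dots,7$. In particular it took at most $1$, $2$, $3$ from the rows
$3$, $4$, $5$. From the rows $3$ and $4$ it took at most $1/5$ and $2/5$ of
what it took from row $7$. Therefore
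$$\lambda_3\geq\max\{4a/5,\,a-b\},\qquad\lambda_4\geq\max\{3a/5,\,a-2b\},\qquad
\lambda_5-\lambda_7\geq2b.$$

If $\lambda_5'>0$, then $v_3\leq3$ and $v_4\leq4$. Thus $\alpha\geq4a/5-3$ and
$\beta\geq\max\{3,\,3a/5-3\}$, and \eqref{suff} follows.

Now let $\lambda_5'=0$, so that $\lambda_5\leq k$ and $b\leq2$. Let $g\geq1$ be
the number of unused points of multiplicity $5$.

Suppose first that $k=4$. Then $\alpha=a$, $b\leq1$, $\lambda_4\geq a-1$ and
$\beta\geq a-5$. Condition \eqref{dom} reduces to $|\mu|-g\geq4a$. If it fails,
then $g>\beta$ and $14g<4a$. This forces $g=1$ and $|\mu|=4a$. But the unused
multiplicities are $4$ and $5$, so $|\mu|$ is odd, a contradiction.

Suppose next that $k=5$, so that $|\mu|=15g\geq3a+\alpha+\beta$. If $b=2$, then
$(\lambda_5,\lambda_6,\lambda_7)=(5,3,1)$, $v_4=4$ and $v_3=2$. So for every
$b$ we have $\alpha\geq a-5$ and $\beta\geq a-8$. Failure of \eqref{dom} at
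$h=3$ means $a\geq4g+1$. Together with $15g\geq5a-13$ this gives $g=1$. Failure
at $h=4$ means $14g<3a+\alpha$. Then $\beta<g$, so $a\leq g+7$ and $g\leq2$.

If \eqref{dom} fails and $g=2$, then $29\leq3a+\alpha\leq30$, so $a=8$ and
$\beta\leq1$. For $b=0$ we have $\beta\geq3$. For $b=2$ we have
$\lambda_4\geq6$ and $\beta\geq2$. For $b=1$ we must have $v_4=5$, hence
$\lambda_5\leq4$. Row $5$ was then already shorter than $a$ before the
preceding reduction. Regularity gives $\lambda_5\geq\lambda_7+4\geq5$, a
contradiction.

So (a) applies unless $k=5$ and $g=1$. In that case $a=5$ and
$\lambda=(5^{\times4},4,3,2,1)$. We omit the last reduction and keep two points
of multiplicity $5$. By \eqref{level}, $m_9\geq7$ and $J\geq10$, so the eight
rows are complete. The $1$-sorting of $\delta=(5,3,1,-1,-2,-3,-2,-1)$ is
$(2,1,0,0,0,-1,-1,-1)$. It is good by Lemma \ref{wronski}, so (b) applies.

\medskip
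\textit{Step 5: $a=4$ and $m=5$.} Here $m_9\geq8$ and $J\geq10$. Reduce with
the multiplicities $k\leq4$. If at most seven rows remain at some point, the
argument of Step 4 applies unchanged. Otherwise $|\lambda|\geq26$, and all
unused multiplicities equal $5$. Call the rows of length $4$ \textit{full} and
the others \textit{short}. No non-zero element with a general $5$-fold point is
supported on
\begin{enumerate}
\item[(i)] subspaces of five rows, of dimensions at most $4,4,3,2,1$, or
\item[(ii)] three consecutive full rows together with subspaces of two other
rows, of dimensions at most $2$ and $1$.
\end{enumerate}
Case (i) is Lemma \ref{count}. In case (ii) that lemma forces $\nu=3$, so the
two short components vanish, and Lemma \ref{flat}(1) applies.

Let $U$ be the current space, and assume that it has at least five full rows.
Let $T$ be the set of lengths of its short rows. Take the short rows together
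with the last three full rows if $3\notin T$, the last two if $3\in T$, and
only the last one if the diagram is exceptional. By (i) and (ii), no non-zero
element of $U(5)$ is supported on these rows.

With one more full row, the conditions of a $5$-fold point have rank $15$,
unless $T=\emptyset$, $T=\{3\}$ or the diagram is exceptional. In these three
cases the rank is at least $14$, and it reaches $15$ with one further row. So
$\gr U(5)$ has dimension $\dim U-15$. Its diagram has at most one short row, or
its short rows have lengths $(3,2)$ or $(3,1)$. In particular it is
$4$-regular.

Using Lemma \ref{gr}, we repeat this operation until $16\leq|\lambda|\leq30$.
At least two points remain. If $|\lambda|<30$, enlarge the space by full rows
of negative index until $26\leq|\lambda|\leq29$. One point then leaves a
$4$-regular diagram of size at most $14$, and the other leaves nothing, by (i)
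and (ii). If $|\lambda|=30$, there are two possible diagrams.

The diagram $(4^{\times6},3,2,1)$ is not produced by the operation above. So it
comes from reductions alone, and its nine rows are complete. The $1$-sorting of
$\delta=(6,4,2,0,-2,-4,-3,-2,-1)$ is $(1,1,1,0,0,0,-1,-1,-1)$. By Lemma
\ref{wronski}, (b) applies.

For the diagram $(4^{\times7},2)$, the last row is some plane in
$R=H^0(A\eta^7(4p))$. For each pair of points of $S$, the interpolation
determinant is a linear form on $\bigwedge^2R$. It suffices to show that the
common kernel of these forms is zero. As in Lemma \ref{flat}, this kernel is
invariant under the theta group. In a suitable basis $(e_l)_{l\in\Z/4}$ of $R$,
the group is generated by scalars, $e_l\mapsto e_{l+1}$ and $e_l\mapsto i^le_l$
\cite[Chapter 6]{BL}. So $\bigwedge^2R$ is a sum of three non-isomorphic
irreducible planes, one for each point $\tau\in C$ of order two. The plane of
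$\tau$ is spanned by the exterior squares of the two eigenspaces of $\tau$ in
$R$. Hence we may assume that the last row is such an eigenspace.

Let $\tau'$ be another point of order two. Lift it to involutions of $A(4p)$
and $\eta$, and take our two points to be a general orbit in $S$. Each full row
splits into two $\tau'$-eigenspaces of dimension $2$, and the last row into two
of dimension $1$. So the even and the odd part of our space are graded spaces
over $C/\langle\tau'\rangle$ with diagram $(2^{\times7},1)$, each subject to
one general $5$-fold point. By Lemma \ref{flat}(2) the determinant is non-zero.

\medskip
\textit{Step 6: $a\leq3$ and $a<m$.} The pair
$(A,\eta)=(L_0|_C(-ap),\OO_C(-C))$ is general, and
$V\subset V_{(a^{\times(J+1)})}$. If $a=1$, then by Lemmas \ref{wronski} and
\ref{gr} each point of multiplicity $k$ removes the last $\binom{k+1}2$ rows.
Nothing is left in the end.

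Let $a=2$ or $3$. By \eqref{level}, $m_3\geq11$ and $m_9\geq9$. Let $k$ be the
least of $m_{10},\dots,m_r$ exceeding $a$. Write
$\binom{k+1}2=at+\varepsilon$ with $0\leq\varepsilon<a$. Then
$\varepsilon\leq1$, and $(a,k,t)$ is one of the triples of Lemma \ref{flat}.
Let $L^*$ be the system $L$ with one point of multiplicity $k$ deleted.

Suppose that $(a,k)=(2,5)$, that $m_3\leq12$, and that $L^*$ still has a point
of multiplicity $5$. Then $m_1\leq13$ and $d\leq39$, so $V$ has at most $14$
rows. By Lemmas \ref{flat}(2) and \ref{gr}, each of the two $5$-fold points
removes seven of them, and we are done.

In all other cases $m_3-t-\varepsilon$ is at least as large as every
multiplicity of $L^*$ after the ninth. So $L^*-tC$ and $L^*-(t+\varepsilon)C$
are standard after reordering. By the minimality of $d$ they are non-special.
Since $\chi(L^*-jC)=\chi(L)+\binom{k+1}2-aj$, we get
$$h^0(L^*-tC)\leq\varepsilon,\qquad h^0(L^*-(t+\varepsilon)C)=0.$$
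Hence $\gr H^0(L^*)$ is contained in one of the spaces of Lemma \ref{flat}. By
Lemma \ref{gr} the system $L$ is empty. This contradiction completes the proof.
\end{proof}

\begin{example}
Let $L=\sys_{38}(12^{\times9},5^{\times5},2)$. Then $\chi(L)=0$, $a=6$ and
$J=12$. The reductions are
$$(6^{\times13})\stackrel2\tto(6^{\times11},5,4)\stackrel5\tto
(6^{\times8},5,4,3)\stackrel5\tto(6^{\times6},5,4)\stackrel5\tto
(6^{\times3},5,4,3).$$
The two remaining points give $\delta=(4,2,0,-1,-2,-3)$. Its $1$-sorting
corresponds to the entry $333321$ of the table, so $L$ is empty.
\end{example}

\section{Cremona transformation and special systems}

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds for every system $\sys_d(m_1,\dots,m_r)$ in which
at most nine multiplicities exceed $5$.
\end{corollary}

\begin{proof}
We use the usual passage to standard form (see \cite{Har} or
\cite[Section 2]{Dum}). A non-empty system with $L.\Gamma\leq-2$ is always
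special. Conversely, let $L$ be special, hence non-empty.

As long as the three largest multiplicities add up to more than $d$, apply the
Cremona transformation based at these points. It preserves the dimension, the
number $\chi$ and the set of $-1$-curves. It lowers $d$ and raises no
multiplicity. We arrive at a class $L'+\sum c_iE_i$, where $L'$ is standard,
$c_i\geq0$, and $L'.E_i=0$ whenever $c_i>0$. The system $L'$ has the same
dimension as $L$, and it is non-special by Theorem \ref{main}. Since
$\chi(L)=\chi(L')-\sum\binom{c_i}2$, some $c_i$ is at least $2$. The
corresponding $E_i$ gives the required $-1$-curve.
\end{proof}

\begin{remark}\label{limit}
We have not settled the cases $m_{10}=6,7$. For $m_{10}=8$ the passage to
$\gr H^0(L_0)$ already loses information. The system
$\sys_{34}(11^{\times9},8)$ is empty by Theorem \ref{known}, but its graded
space $V_{(3^{\times12})}$ contains a non-zero element with a general $8$-fold
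point.

Indeed, the space $\bigoplus_{|j|\leq2}H^0(\eta^j(q))y^j$ has a
three-dimensional subspace of odd elements for the inversion of $S$ at $(q,1)$.
So it contains a non-zero $G_1$ with a triple point there. For any twist, there
is also a non-zero $G_2\in V_{(1^{\times4})}$ with a double point there. For
the right twist, $(y^2G_1)^2G_2$ is the required element.
\end{remark}

\end{document}
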